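\documentclass{llncs}
\usepackage{times,amsmath,amssymb,algorithm,algorithmic}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Optimal Dynamic Programming for Segmentation using \\ Chord Skeletons and Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Given a signal $P\in\R^n$ and a penalty $C>0$, the segmentation problem asks for an $F\in\R^n$ that minimizes
\begin{equation}\label{eq:obj}
\cost(F)=\sum_{i=1}^n(P_i-F_i)^2+C\cdot|\{i:F_i\ne F_{i+1}\}|.
\end{equation}
The standard dynamic program takes $O(n^2)$ time. Miller, Peng, Schwartz and Tsourakakis gave faster approximation algorithms and left a faster exact algorithm open.

We determine the complexity of the problem for every accuracy. Our first algorithm is exact and deterministic, and uses $O(n\log n)$ time and $O(n)$ space. Our second finds a $(1+\epsilon)$-approximation in $O(n\log\min\{n,1/\epsilon\})$ time. We prove that both running times are optimal for algebraic computation trees, the second for all $\epsilon\le1/2$. The first algorithm also gives exact V-optimal histograms with $k$ buckets in $O(kn\log n)$ time.
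\end{abstract}

\section{Introduction}

Fitting a signal with a few constant pieces is a basic step in histogram construction \cite{jag}, DNA copy number analysis \cite{picard} and changepoint detection \cite{pelt,fpop}. The minimum of (\ref{eq:obj}) is $OPT_n-C$, where $OPT_0=0$ and
$$OPT_i=C+\min_{0\le j<i}\Big[OPT_j+\min_{x\in\R}\sum_{m=j+1}^i(P_m-x)^2\Big].$$
The weights of this recurrence are not Monge, so the classical speedups do not apply.

Miller, Peng, Schwartz and Tsourakakis \cite{mpst} approximate $OPT_n$ within additive $\epsilon$ in $\tilde O(n^{1.5}\log(U/\epsilon))$ time, where $U$ bounds the magnitude of the input. They also approximate it within a factor $1+\epsilon$ in $O(n\log^2n/\epsilon)$ time. The conference version \cite{soda} improves these bounds to $\tilde O(n^{4/3+\delta}\log(U/\epsilon))$, for any fixed $\delta>0$, and $O(n\log n/\epsilon)$. We know of no better worst-case bounds in the literature.

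We solve the recurrence exactly in $O(n\log n)$ time (Theorem~\ref{thm:exact}). We then obtain a $(1+\epsilon)$-approximation in $O(n\log\min\{n,1/\epsilon\})$ time (Theorem~\ref{thm:approx}) and a matching lower bound that includes the exact case (Theorem~\ref{thm:lower}). The exact algorithm treats each step as moving one parabola up until it touches a lower envelope of parabolas. A parabola touching the envelope at two points splits this search into two parts. Such pairs of points can be chosen so that they do not cross, and so they organize the envelope as a tree.

Section~\ref{sec:back} reviews earlier work and the tools we use. Section~\ref{sec:method} gives the algorithms and the lower bound, and Section~\ref{sec:concl} concludes. Two longer proofs are in the Appendix.

\section{Background}\label{sec:back}

We first discuss earlier algorithms for the recurrence, then the geometric tools, and finally the model of computation.

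\subsection{Speeding up the Segmentation Recurrence}

Exact solvers accelerate the quadratic algorithm by discarding candidates $j$. Killick, Fearnhead and Eckley \cite{pelt} use an inequality between costs. Rigaill \cite{rigaill}, Johnson \cite{johnson} and Maidstone et al.\ \cite{fpop} regard the cost as a function of the last fitted value and maintain a lower envelope of parabolas. We adopt their viewpoint. Pruning is fast in practice, but Runge, Truong and Quern\'e \cite[Proposition 2]{dust} give signals on which no candidate can be discarded, so its worst case is quadratic.

For a prescribed number $k$ of segments, the exact algorithm of Jagadish et al.\ \cite{jag} takes $O(kn^2)$ time. Guha, Koudas and Shim \cite{gks} give approximation schemes. The idea of allowing only a sparse set of breakpoints, which we use in Section~\ref{sec:approx}, is familiar from that line of work.

\subsection{Convex Hulls and Insertion-Only Searching}

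The logarithmic method of Bentley and Saxe \cite{bs} stores a growing set in $O(\log n)$ static blocks, and a query usually pays $O(\log n)$ in each. The work closest to our data structure is that of Iacono and Nekrich \cite{in} on planar Euclidean nearest neighbors. In a variant of fractional cascading \cite{cg}, they add to each block separator samples from all larger blocks. A query then either finds the optimum of a block or certifies that the block is irrelevant. They obtain $O(\log n)$ query time and $O(\log^{1+\delta}n)$ amortized insertion time.

We borrow this scheme. What we add is a separator structure for envelopes of parabolas, together with linear-time procedures that merge such structures and link the blocks. These bring the insertion time to $O(\log n)$. The merging procedure uses conflict lists in the style of \cite{cs} and the following result.

\begin{theorem}[Aggarwal, Guibas, Saxe and Shor \cite{agss}]\label{thm:agss}
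Suppose that the projections of $m$ points of $\R^3$ to the $xy$-plane are, in the given order, the vertices of a convex polygon. Then the convex hull of the points can be computed in $O(m)$ time.
\end{theorem}

If there are coplanar points, a symbolic perturbation of the heights \cite{sos} yields a triangulation of the lower hull. We make no general position assumption.

\subsection{Algebraic Computation Trees}

Our algorithms run on a real RAM with unit-cost $+,-,\times,/$ and comparisons. The lower bound holds for algebraic computation trees, which have these operations and also square roots.

\begin{theorem}[Ben-Or \cite{benor}]\label{thm:benor}
If an algebraic computation tree of depth $T$ decides membership in a set $Y\subseteq\R^D$, then $Y$ has at most $2^{O(T+D)}$ connected components.
\end{theorem}

\section{Proposed Method}\label{sec:method}

Write $S_i=\sum_{m\le i}P_m$ and $DP_i=OPT_i-\sum_{m\le i}P_m^2$. As in \cite[Lemma 1]{mpst}, we have $DP_0=0$ and
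$$DP_i=\min_{j<i}\,[DP_j+\tilde w(j,i)],\qquad \tilde w(j,i)=C-\frac{(S_i-S_j)^2}{i-j}.$$
The sum of $\tilde w$ over a collection of segments is its \emph{shifted cost}. A \emph{parabola} is any polynomial of degree at most two. Let $X=[\min_iP_i-1,\max_iP_i+1]$.

\begin{lemma}\label{lem:reduce}
Let $q_i(x)=2S_ix-ix^2$ and $g_j=DP_j+q_j$. For $j<i$,
$$DP_j+\tilde w(j,i)=C+\min_{x\in X}\,[g_j(x)-q_i(x)].$$
\end{lemma}
\begin{proof}
The difference $g_j(x)-q_i(x)=DP_j+(i-j)x^2-2(S_i-S_j)x$ is smallest at the mean $(S_i-S_j)/(i-j)$, which lies in $X$. \qed
\end{proof}

It therefore suffices to build the following data structure.

\begin{theorem}\label{thm:ds}
Fix a compact interval $X$ of positive length. There is a deterministic linear-space structure that supports $n$ insertions of parabolas in $O(n\log n)$ total time. Given any parabola $q$, it finds in $O(\log n)$ time an inserted parabola $g$ that minimizes $\min_{x\in X}[g(x)-q(x)]$.
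\end{theorem}

\subsection{Chords and skeletons}

An \emph{arc} is the restriction of an inserted parabola to a closed subinterval of $X$ of positive length. A \emph{profile} $H$ is a sorted list of $|H|$ arcs whose intervals have disjoint interiors. We view $H$ as a lower semicontinuous function: $H(x)$ is the least value of an arc at $x$, or $+\infty$ if there is none.

A profile $H_1\wedge H_2$ for $\min(H_1,H_2)$ is found in linear time. Cut the line at all endpoints of arcs, cut each resulting interval at its at most two crossings, and keep the lower arc on each piece. We do not rejoin the pieces. Thus all old endpoints remain endpoints, and $|H_1\wedge H_2|\le6(|H_1|+|H_2|)$.

A \emph{chord} of a function $H$ is an interval $e=[u,v]$, $u<v$, together with a parabola $Q_e\le H$ that equals $H$ at $u$ and $v$. Its \emph{sides} are the open sets $(u,v)$ and $\R\setminus[u,v]$. A \emph{chord system} is a finite family of chords with distinct intervals, any two of which are nested or have disjoint interiors.

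Drawn as semicircles over the line, the chords cut the half-plane into regions, and the \emph{faces} are the traces of these regions on the line. Formally, each chord $e$ gives the face obtained from $e$ by deleting the interiors of the chords properly contained in it. One more face is obtained from $\R$ by deleting the interiors of all chords. Each chord bounds two faces, so the faces and chords are the nodes and edges of a tree.

For a chord of a face $f$, the \emph{far side} is the side disjoint from $f$. The line is the disjoint union of $f$ and the far sides of its chords. The only points of $f$ that lie in another face, or are endpoints of any chord, are the endpoints of the chords of $f$. A system is \emph{subcubic} if each face has at most three chords. A \emph{skeleton} of a profile is a subcubic system in which each face meets at most $12$ arcs.

For a parabola $q$, let $q_e$ be its highest vertical translate that is at most $Q_e$ at both endpoints of $e$. A side of $e$ is \emph{safe} for $q$ if $q_e\le Q_e$ on it. We use two relations between faces and parabolas:
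\begin{itemize}
\item $f$ \emph{accepts} $q$ if the far side of every chord of $f$ is safe for $q$;
\item $f$ \emph{holds} $h$ if $h\le Q_e$ on the far side of every chord $e$ of $f$.
\end{itemize}
Adding a constant to $q$ does not affect acceptance.

\begin{lemma}\label{lem:basic}
Consider a chord system of $H$. In (c) and (d), let $H$ be a nonempty profile.
\begin{enumerate}
\item[(a)] If a parabola $h$ satisfies $h\le Q_e$ at the endpoints of $e$ and $h\ge Q_e$ at some point of one side, then $h\le Q_e$ on the other side. In particular, every $q$ has a safe side.
\item[(b)] If $e\ne e'$, then $Q_e\le Q_{e'}$ on the side of $e'$ facing away from $e$. Hence if $f$ holds $h$, so does the face containing $f$ in any subsystem.
\item[(c)] If $f$ accepts $q$, then $H-q$ attains its minimum in $f$, and $f$ holds $q+\min(H-q)$.
\item[(d)] If $h\le H$ at all chord endpoints and $h(y)>H(y)$, then the face containing $y$ contains all points where $h>H$. It is the only face that accepts $h$.
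\end{enumerate}
\end{lemma}
\begin{proof}
(a) Interpolate $h-Q_e$ at the endpoints $u,v$ and the given point $x$. On the side not containing $x$, the Lagrange polynomials of $u$ and $v$ are positive and that of $x$ is negative. For the last claim take $h=q_e$.

(b) We have $Q_e\le H=Q_{e'}$ at the endpoints of $e'$. Some endpoint of $e$ lies on the side of $e'$ facing $e$, and there $Q_e=H\ge Q_{e'}$. Apply (a). For the second claim, each chord of the larger face is a chord of $f$ or lies beyond one.

(c) On the far side of a chord $e$ of $f$ we have $H-q\ge Q_e-q\ge q_e-q$. The constant $q_e-q$ is the value of $H-q$ at an endpoint of $e$, which lies in $f$. It also follows that $q+\min(H-q)\le q_e\le Q_e$ on that side.

(d) The point $y$ is not a chord endpoint, so it lies in a unique face $f$. For each chord $e$ of $f$ we have $h_e(y)\ge h(y)>Q_e(y)$. By (a) the far side is safe, and $h\le h_e\le Q_e\le H$ on it. So $f$ accepts $h$ and contains all points where $h>H$. By (c), every accepting face contains such a point. \qed
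\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}[Merging]\label{lem:merge}
Let $H_1,H_2$ be profiles with skeletons, and let $H$ be any profile equal to $\min(H_1,H_2)$ as a function. A skeleton of $H$ with at most $|H|$ chords can be computed in time linear in the total number of arcs and chords given. Each of its chords is determined by $O(1)$ arcs of $H$.
\end{lemma}

Every endpoint of an arc will be an endpoint of $X$ or a crossing of two inserted parabolas. By the last assertion of the lemma, every number we handle is defined from $O(1)$ input reals by one of finitely many first-order formulas. We store such numbers implicitly. By quantifier elimination \cite{tarski}, each test on $O(1)$ of them takes $O(1)$ arithmetic operations and comparisons.

We coarsen chord systems by the tree clustering technique of Frederickson \cite{fred}.

\begin{lemma}[Coarsening]\label{lem:coarse}
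Given a subcubic system $\K$ and a subset $\Pi\subseteq\K$, we can find in linear time a subcubic system $\K'$ with $\Pi\subseteq\K'\subseteq\K$ and $|\K'|\le0.9|\K|+|\Pi|/5$. Each face of $\K'$ is the union of at most two faces of $\K$.
\end{lemma}
\begin{proof}
Call a chord removable if it is not in $\Pi$ and one of its two faces has at most two chords. Delete a maximal set of removable chords no two of which bound a common face. The result is subcubic. The tree has at most $|\K|/2$ nodes of degree three, hence at most $|\K|/2$ edges joining two of them. So at least $|\K|/2-|\Pi|$ chords are removable. Each deleted chord excludes at most four others. \qed
\end{proof}

The \emph{sample} of a profile $H$ for a system $\K$ is the profile of all arcs of $H$ that contain an endpoint of a chord of $\K$.

\begin{lemma}[Sampling]\label{lem:sample}
If $\K$ is subcubic, the sample $R$ has at most $4|\K|$ arcs, and $\K$ is a skeleton of $R$.
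\end{lemma}
\begin{proof}
A point lies in at most two arcs. We have $R\ge H$, with equality at chord endpoints, so the chords of $\K$ are chords of $R$. An arc of $R$ that meets a face $f$ contains a chord endpoint. Since it is defined on an interval, it contains one of the at most six endpoints of chords of $f$. \qed
\end{proof}

\begin{lemma}[Linking]\label{lem:link}
Let $R$ be the sample of $H$ for a subcubic system $\K$. Let $A\le R$ be a profile with a subcubic system $\K'$, each face of which contains $O(1)$ endpoints of arcs of $R$. Given the endpoints in sorted order, we can compute in $O(1+|\K|+|\K'|)$ time a list $L(f)$ of $O(1)$ faces of $\K$ for each face $f$ of $\K'$, with the following property. If $f$ holds a parabola $h\le A$ and no face in $L(f)$ accepts $h$, then $h\le H$.
\end{lemma}
\begin{proof}
A \emph{gap} is a maximal interval on which $R=\infty$. It contains no endpoint of a chord of $\K$, so it lies in one face of $\K$. A face $f$ of $\K'$ consists of at most four intervals, and so it meets $O(1)$ gaps. One scan finds, for all $f$, the set $L_0(f)$ of faces of $\K$ containing these gaps.

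A \emph{witness} for a parabola $h\le A$ is a point $y$, interior to an arc of $H$, with $h(y)>H(y)$. If $h\not\le H$, a witness exists by continuity. Since $h\le R$, every witness lies in a gap. Also $h\le H$ at the chord endpoints of $\K$. By Lemma~\ref{lem:basic}(d), the face of $\K$ containing a witness is the only one that accepts $h$.

For each chord $e\in\K'$ and each side $\sigma$ of $e$, we compute a pointer $p(e,\sigma)$. Let $f$ be the face of $e$ for which $\sigma$ is not the far side. The candidates are the faces in $L_0(f)$ and the faces $p(e',\sigma')$, where $e'$ is another chord of $f$ and $\sigma'$ is its far side. Let $p(e,\sigma)$ be a candidate that accepts $Q_e$, or nil if there is none. The recursion moves away from $e$ in the tree, so all pointers are found in linear time.

We claim that if $Q_e$ has a witness $y\in\sigma$, then $p(e,\sigma)$ is the face containing $y$. It suffices to show that this face is a candidate. If $y\in f$, it is in $L_0(f)$. Otherwise $y$ lies on one of the sides $\sigma'$. Then $y$ is a witness for $Q_{e'}$ by Lemma~\ref{lem:basic}(b), and the claim follows by induction.

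Let $L(f)$ consist of $L_0(f)$ and the pointers for the far sides of the chords of $f$. Suppose that $f$ holds $h\le A$ and that $h$ has a witness $y$. Either $y\in f$, or $y$ lies on the far side of a chord $e$ of $f$ and is a witness for $Q_e$. In both cases the face containing $y$ is in $L(f)$, and it accepts $h$. \qed
\end{proof}

\subsection{$O(n\log n)$ algorithm to solve the recurrence exactly}

We partition the inserted parabolas into blocks as in a binary counter. There is at most one block at each level $\ell$, and it has $2^\ell$ parabolas. While a block exists, the blocks at higher levels do not change.

A block stores its lower envelope $G_\ell$ over $X$, with maximal arcs, and a skeleton of $G_\ell$. Two distinct parabolas cross at most twice, so $|G_\ell|<2^{\ell+1}$ \cite{sa}. By Lemma~\ref{lem:merge}, the carries that create the block produce $G_\ell$ and its skeleton in $O(2^\ell)$ time. We then build a profile $A_\ell$, subcubic systems $\K_{\ell,0}\supseteq\K_{\ell,1}\supseteq\cdots$ of $A_\ell$, and lists $L_{\ell,d}$, as follows.

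\begin{enumerate}
\item For each $d\ge1$ such that level $\ell+d$ is present, let $R_d$ be the sample of $A_{\ell+d}$ for $\K_{\ell+d,100d}$. For other $d$, let $R_d$ be empty.
\item Let $A_\ell=G_\ell\wedge(R_1\wedge(R_2\wedge\cdots))$, omitting empty terms. Compute a skeleton $\K_{\ell,0}$ of $A_\ell$ by Lemmas~\ref{lem:sample} and~\ref{lem:merge}.
\item For each endpoint of an arc of $R_d$, choose a face of $\K_{\ell,0}$ containing it, and give the chords of that face the mark $d$. Obtain $\K_{\ell,s}$ from $\K_{\ell,s-1}$ by Lemma~\ref{lem:coarse}, with $\Pi$ the set of chords that have a mark $d\ge s$.
\item For each present level $\ell+d$, apply Lemma~\ref{lem:link} with $A=A_\ell$, $\K'=\K_{\ell,d}$, $H=A_{\ell+d}$ and $\K=\K_{\ell+d,100d}$. Call the lists $L_{\ell,d}$.
\end{enumerate}

With each system we store its sorted endpoints, pointers from these to the arcs containing them, and the containments between its faces and those of the next system. Once a system is empty, it stands for all later ones.

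\begin{lemma}\label{lem:build}
The construction is valid, and $|\K_{\ell,s}|\le16\cdot2^\ell\,0.9^s$. It takes $O(2^\ell+\log n)$ time and space.
\end{lemma}
\begin{proof}
Assume the bound for the higher levels. Then
$$|R_d|\le4|\K_{\ell+d,100d}|\le64\cdot2^\ell(2\cdot0.9^{100})^d\le2^\ell100^{-d}.$$
The profile $R_d$ takes part in at most $d+1$ operations $\wedge$, so
$$|\K_{\ell,0}|\le|A_\ell|\le12\cdot2^\ell+\sum_{d\ge1}6^{d+1}|R_d|\le13\cdot2^\ell.$$
At step $s$ we have $|\Pi|\le6\sum_{d\ge s}|R_d|\le7\cdot2^\ell100^{-s}$. Lemma~\ref{lem:coarse} now gives
$$|\K_{\ell,s}|\le2^\ell\,0.9^s\Big(13+\frac75\sum_{r\ge1}90^{-r}\Big)\le16\cdot2^\ell\,0.9^s.$$

Next we check the hypotheses of Lemma~\ref{lem:link}. Clearly $A_\ell\le R_d$. A face chosen for an endpoint of $R_d$ keeps all its chords, so it is still a face of $\K_{\ell,d}$. It meets at most $12$ arcs of $A_\ell$. Endpoints of $R_d$ are endpoints of $A_\ell$, so it contains at most $24$ of them. Any other face of $\K_{\ell,d}$ contains an endpoint of $R_d$ only as an endpoint of one of its own chords, so it contains at most six.

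The costs of the merges, coarsenings and lists are bounded by geometric series with sum $O(2^\ell)$, plus $O(1)$ for each level. \qed
\end{proof}

Given a face of $\K_{\ell,s}$ that accepts $q$, we can \emph{descend} to an accepting face of $\K_{\ell,0}$ in $O(s+1)$ time. At each step the current face is either unchanged or split by one chord. In the second case we take a part for which the far side of that chord is safe, which exists by Lemma~\ref{lem:basic}(a). By Lemma~\ref{lem:basic}(c), one of the at most $12$ arcs meeting the final face attains $\min(A_\ell-q)$. We \emph{record} that arc.

\begin{algorithm}[!htb]
\caption{Answering a query $q$}\label{alg:query}
\begin{algorithmic}
\STATE $\ell_0\gets$ the lowest level present; $\ell\gets\ell_0$
\STATE descend from the empty system of $A_\ell$ to a face $f$ of $\K_{\ell,0}$, and record
\FOR{$k=\ell_0+1$ to the highest level present}
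  \STATE $d\gets k-\ell$; replace $f$ by the face of $\K_{\ell,d}$ containing it
  \IF{level $k$ is present and some $f'\in L_{\ell,d}(f)$ accepts $q$}
    \STATE descend from $f'$ to a face $f$ of $\K_{k,0}$, and record
    \STATE $\ell\gets k$
  \ENDIF
\ENDFOR
\STATE return the parabola of the best recorded arc
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:ds}]
Each $A_\ell$ consists of arcs of inserted parabolas, and $A_\ell\le G_\ell$. So the optimal value is the minimum of $\min(A_\ell-q)$ over the present levels.

Throughout Algorithm~\ref{alg:query}, the face $f$ holds $h=q+\min(A_\ell-q)$, by Lemma~\ref{lem:basic}(c) and (b). Moreover $h\le A_\ell$. If a present level $k$ is skipped, Lemma~\ref{lem:link} gives $h\le A_k$, that is, $\min(A_k-q)\ge\min(A_\ell-q)$. The latter value has been recorded, so the answer is correct.

The first descent costs $O(\ell_0+1)$ by Lemma~\ref{lem:build}. Each iteration costs $O(1)$ apart from its descent. A descent from $f'$ costs $O(d)$ and increases $\ell$ by $d$. Hence a query takes $O(\log n)$ time.

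A block of level $\ell$ is created at most $n/2^\ell$ times. The insertions therefore take $\sum_{\ell\le\log_2n}(n/2^\ell)\,O(2^\ell+\log n)=O(n\log n)$ time. The space is $O(n)$ by Lemma~\ref{lem:build}. \qed
\end{proof}

\begin{theorem}\label{thm:exact}
All values $OPT_1,\dots,OPT_n$, and a minimizer of (\ref{eq:obj}), can be computed exactly and deterministically in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Insert $g_0$. For $i=1,\dots,n$, query $q_i$ to obtain an optimal $j$, set $DP_i=DP_j+\tilde w(j,i)$, and insert $g_i$. This is correct by Lemma~\ref{lem:reduce}. The stored indices $j$ give the segments, and $F$ takes the mean on each. \qed
\end{proof}

\begin{corollary}
A least-squares fit with $k$ constant segments, that is, a V-optimal histogram, can be computed exactly in $O(kn\log n)$ time.
\end{corollary}
\begin{proof}
After the same shift, the optimal errors with $r$ segments satisfy $E_{r,i}=\min_{j<i}[E_{r-1,j}-(S_i-S_j)^2/(i-j)]$. For each $r\le k$, make one pass with the parabolas $E_{r-1,j}+q_j$, omitting the infeasible $j$. \qed
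\end{proof}

\subsection{$O(n\log(1/\epsilon))$ algorithm to approximate within a factor $1+\epsilon$}\label{sec:approx}

We reduce the problem to independent exact instances whose size depends only on $\epsilon$. The \emph{spread} of a set of entries is the sum of their squared deviations from their mean.

\begin{algorithm}[!htb]
\caption{Approximation within a factor $1+3\epsilon$}\label{alg:approx}
\begin{algorithmic}
\STATE scan $P$ and cut it greedily into maximal \emph{runs} of spread at most $\epsilon^2C$
\STATE group consecutive runs into \emph{chunks} of $K=2\lceil\epsilon^{-3}\rceil$ runs; the last may have fewer
\STATE in each chunk, find an optimal fit among those that are constant on runs
\STATE return the concatenation of these fits
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:approx}
For $0<\epsilon\le1/2$, a fit whose cost is at most $1+\epsilon$ times the minimum can be computed deterministically in $O(n\log\min\{n,1/\epsilon\})$ time.
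\end{theorem}
\begin{proof}
If $\epsilon\le1/n$, use Theorem~\ref{thm:exact}. Otherwise it suffices to show that Algorithm~\ref{alg:approx} achieves the factor $1+3\epsilon$, and to run it with $\epsilon/3$. A chunk is solved by the exact algorithm with $i$ and $j$ restricted to boundaries of runs. So the total time is $O(n\log K)$.

Let $F^*$ be optimal. Define $F'$ on each run as the value of $F^*$ on that run that is closest to the mean $\mu$ of the run. Then $F'$ has no more jumps than $F^*$, and it differs from $F^*$ only on runs that contain a jump of $F^*$. On such a run, of spread $s$,
\begin{align*}
\|P-F'\|^2&\le s+\|\mu-F^*\|^2\le s+(\sqrt s+\|P-F^*\|)^2\\
&\le(1+\epsilon)\|P-F^*\|^2+(2+1/\epsilon)s\le(1+\epsilon)\|P-F^*\|^2+2\epsilon C.
\end{align*}
Hence $\cost(F')\le(1+2\epsilon)\cost(F^*)$. The output costs at most $\cost(F')$ plus $C$ for each boundary between chunks.

Two consecutive runs together have spread greater than $\epsilon^2C$. On such a pair, $F^*$ either jumps or has error greater than $\epsilon^2C$. So every chunk but the last contributes at least $(K/2)\epsilon^2C\ge C/\epsilon$ to $\cost(F^*)$. The boundaries therefore cost at most $\epsilon\cdot\cost(F^*)$. \qed
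\end{proof}

\subsection{$\Omega(n\log\min\{n,1/\epsilon\})$ lower bound}

We encode set intersection in a signal that has many almost optimal segmentations. Let $C=3$. For an integer $N\ge1$ and $0\le j\le N$, put
$$n_0=6N+16,\qquad\zeta=\frac1{60n_0^2},\qquad\xi_j=\frac{j\zeta}N,\qquad p_j=3j+8.$$
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:gadget}
From $y\in[0,\zeta]^{N+1}$ one can compute, with $O(N)$ arithmetic operations and square roots, a signal of length $n_0$ and a number $B(y)$ such that
$$OPT_{n_0}=B(y)+\Phi(y),\qquad\Phi(y)=\min_{0\le i,j\le N}\frac{p_ip_j}{p_i+p_j}(y_i-\xi_j)^2.$$
The first and last entries of the signal are within $1/40$ of $-1$.
\end{lemma}

\begin{theorem}\label{thm:lower}
Let $0\le\epsilon\le1/2$, with $1/0=\infty$. An algebraic computation tree that outputs, for $C=3$ and every $P\in\R^n$, a number $v$ with $OPT_n\le v\le(1+\epsilon)OPT_n$ has depth $\Omega(n\log\min\{n,1/\epsilon\})$.
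\end{theorem}
\begin{proof}
On the zero signal the tree must inspect every entry, since one large entry raises $OPT_n$ from $C$ to at least $2C$. This gives $\Omega(n)$, so we may assume that $\min\{n,1/\epsilon\}$ exceeds a large constant. Choose the largest $N$ with $n_0\le\min\{n,(1300\epsilon)^{-1/7}\}$. Put $r=\lfloor n/n_0\rfloor$ and $D=r(N+1)=\Theta(n)$.

Given $y=(y^{(1)},\dots,y^{(r)})\in[0,\zeta]^D$, concatenate the $r$ signals of Lemma~\ref{lem:gadget}, adding $6$ to every second one. Pad to length $n$ with the value $20$. The two entries at each junction differ by more than $5$. If they shared a segment, isolating both would cost at most $9$ and save more than $25/2$. So an optimal segmentation cuts at every junction, and
$$OPT_n=B+\sum_{k=1}^r\Phi(y^{(k)}),$$
where $B$ is computable from $y$ with $O(n)$ operations.

Let $\gamma=(\zeta/N)^2\ge n_0^{-6}/100$. Singleton segments show that $OPT_n\le3n\le6rn_0$, and hence $\epsilon\,OPT_n<r\gamma/2$. Let $Y$ be the set of $y\in[0,\zeta]^D$ for which the tree outputs $v\ge B+r\gamma$. The values $\xi_j$ divide $[0,\zeta]^D$ into $N^D$ closed cubes. We record two facts.
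\begin{enumerate}
\item[(i)] $Y$ contains the center of every cube. Indeed $p_ip_j/(p_i+p_j)\ge4$, so there each $\Phi(y^{(k)})$ is at least $\gamma$.
\item[(ii)] $Y$ contains no point with at least $3D/4$ coordinates in $\{\xi_0,\dots,\xi_N\}$. At such a point at most $r/4$ of the terms $\Phi(y^{(k)})$ are nonzero. Taking $i=0$ shows that each is at most $2\gamma$. So $OPT_n\le B+r\gamma/2$ and $v<B+r\gamma$.
\end{enumerate}

For each cube choose a relatively open face of least dimension that meets $Y$. The boundary of this face misses $Y$. So the face contains a whole connected component of the intersection of $Y$ with the affine hull of the face. A face belongs to at most $2^D$ cubes, so at least $(N/2)^D$ distinct faces are chosen. By (ii), each affine hull fixes fewer than $3D/4$ coordinates, and there are at most $2^D(N+1)^{3D/4}$ such hulls. One of them therefore meets $Y$ in at least
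$$\frac{N^D}{4^D(N+1)^{3D/4}}=2^{\Omega(D\log N)}$$
components. Membership in this intersection is decided by the given tree and $O(n)$ further operations. By Theorem~\ref{thm:benor} the depth is $\Omega(n\log N)-O(n)$, which proves the claim. \qed
\end{proof}

The cost of a given fit can be evaluated in $O(n)$ time, so the bound also applies to algorithms that output $F$.

\section{Conclusions}\label{sec:concl}

In the algebraic model, penalized least-squares segmentation has deterministic complexity $\Theta(n\log\min\{n,1/\epsilon\})$ for every $0\le\epsilon\le1/2$. In particular, the exact problem has complexity $\Theta(n\log n)$.

The lower bound does not cover randomized algorithms or word operations on integer inputs. We have not tried to optimize constants, and we make no claim about speed in practice. We also leave open whether $O(kn\log n)$ is optimal for $k$ segments when $k$ grows with $n$.

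\section*{Appendix}

\begin{proof}[of Lemma~\ref{lem:merge}]
Let $I_1,\dots,I_k$ be the intervals of the arcs of $H$, from left to right. If $k\le2$, the empty system is a skeleton, so assume $k\ge3$. Let $m$ be the total size of the input. We say that a parabola $h\le H$ \emph{touches} $H$ at $x$ if $h(x)=H(x)$.

\smallskip\noindent\emph{Step 1: a finite set of points.}
Let $W$ be the sorted set of endpoints of the arcs of $H$ and of the chords of the two given skeletons. A \emph{slot} is an open interval between consecutive points of $W$. Use Theorem~\ref{thm:agss} to triangulate the lower hull of the points $(w,w^2,H(w))$, $w\in W$. The plane of each triangle gives a parabola that is at most $H$ on $W$, with equality at the three vertices. Give each edge the parabola of an incident triangle.

The edges now form a subcubic chord system $\mathcal T$ for the restriction of $H$ to $W$. Its faces are the vertex sets of the triangles, the closures of the slots, and the unbounded face. Each meets $O(1)$ arcs of $H$.

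Say that $e\in\mathcal T$ \emph{conflicts} with a slot if $Q_e>H$ somewhere in the slot. We have $Q_e\le H_1$ on $W$. By Lemma~\ref{lem:basic}(d), the set where $Q_e>H_1$ lies in one face of the skeleton of $H_1$, and hence in at most $12$ arcs of $H_1$. On each of these arcs it consists of at most two intervals, which avoid $W$. The same holds for $H_2$. So $e$ conflicts with at most $48$ slots.

If $e$ conflicts with a slot, then by Lemma~\ref{lem:basic}(b) so does every chord on the tree path from $e$ to the face of that slot. A search from each slot therefore finds all conflicts in $O(m)$ total time.

For a face $f$ of $\mathcal T$, let $\Lambda(f)$ be the set of arcs of $H$ that meet $f$ or contain a slot in conflict with a chord of $f$. Then $|\Lambda(f)|=O(1)$, and the following hold for every parabola $h$.
\begin{enumerate}
\item[(A)] If $f$ holds $h$ and $h$ lies weakly below all arcs in $\Lambda(f)$, then $h\le H$.
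\item[(B)] If $h\le H$ touches $H$ at $x$, then some face $f$ holds $h$ and has all arcs containing $x$ in $\Lambda(f)$.
\end{enumerate}
For (A), consider a point $y$ with $H(y)<\infty$. If $y\in f$, all arcs at $y$ are in $\Lambda(f)$. Otherwise $h(y)\le Q_e(y)$ for a chord $e$ of $f$. Then either $Q_e(y)\le H(y)$, or the arc at $y$ is in $\Lambda(f)$.

For (B), start at a face containing $x$. While the current face has a chord $e$ with $h>Q_e$ somewhere on its far side, cross $e$. By Lemma~\ref{lem:basic}(a), $h<Q_e$ on the whole side just left. So we never cross back, and we stop at a face $f$ that holds $h$. If $x\in f$, we are done. Otherwise $x$ lies on the side left at the last crossing, so $Q_e(x)>h(x)=H(x)$. Then $x$ lies in a slot in conflict with $e$, which is a chord of $f$.

\smallskip\noindent\emph{Step 2: birth times.}
Call $x$ \emph{visible at time} $t$ if a parabola $h\le H$ with quadratic coefficient $-t$ touches $H$ at $x$. Equivalently, the function $H(y)+ty^2$ meets its lower convex hull at $x$. The visible points at a given time form a closed set. We use two observations.
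\begin{enumerate}
\item[(V1)] A visible point stays visible at all later times. Indeed, we may subtract a positive multiple of $(y-x)^2$ from $h(y)$.
\item[(V2)] If $Q\le H$ has quadratic coefficient $-t$ and touches $H$ at $u<v$, then it touches $H$ at every point of $[u,v]$ that is visible at time $t$. Indeed, for the parabola $h$ of such a point, $h-Q$ is affine and is nonpositive at $u$ and $v$.
\end{enumerate}

Let $1<b<k$. Interior points of $I_b$ are visible for large $t$. For very negative $t$, comparison with the two extreme points of the domain shows that no point of $I_b$ is visible. By compactness and lower semicontinuity, there is a first time $\beta_b\in\R$ at which $I_b$ contains a visible point. The extreme points are always visible, and we set $\beta_1=\beta_k=-\infty$.

For each face $f$ with arc $b$ in $\Lambda(f)$, consider the parabolas that are held by $f$, lie weakly below the arcs in $\Lambda(f)$, and meet one of these arcs at a point of $I_b$. Take the infimum of $t$ over these parabolas, where $-t$ is the quadratic coefficient. This is a problem of constant size. By (A) and (B), the least of these infima is $\beta_b$. So all birth times are found in $O(m)$ time.

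\smallskip\noindent\emph{Step 3: the chords.}
Build the Cartesian tree of the birth times, which takes linear time \cite{gbt}. Its root is the pair $(1,k)$. A node $(a,c)$ has a pivot $b$ that minimizes $\beta_b$ over $a<b<c$. Its children are those of the pairs $(a,b)$ and $(b,c)$ that are not consecutive indices.

Fix a node and put $\theta=\beta_b$, so that $\beta_a,\beta_c\le\theta$. Let $u$ be the last point of $I_a$, and $v$ the first point of $I_c$, that is visible at time $\theta$. Then $u<v$, and we claim that $[u,v]$ is a chord.

Let $a'\le a$ and $c'\ge c$ be the nearest indices on either side of $b$ with birth time less than $\theta$. One scan with a stack finds them for all $b$. For $t$ slightly less than $\theta$, the intervals $I_{a'}$ and $I_{c'}$ contain visible points, and the intervals between them do not. So the lower hull has a straight edge from $I_{a'}$ to $I_{c'}$. This edge gives a parabola $Q_t\le H$, with quadratic coefficient $-t$, that touches $H$ in both intervals.

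Let $t\uparrow\theta$. A subsequence of the $Q_t$ converges to a parabola $Q\le H$ with quadratic coefficient $-\theta$, which touches $H$ at some $u'\in I_{a'}$ and $v'\in I_{c'}$. We have $u'\le u<v\le v'$. By (V2), $Q$ touches $H$ at $u$ and $v$, which proves the claim.

This chord is determined by $O(1)$ arcs. First, $\theta$ is also the birth time of $I_b$ for the restriction of $H$ to $I_{a'}\cup I_b\cup I_{c'}$. Otherwise, by (V1) and (V2), some $Q_t$ with $t<\theta$ would touch $H$ in $I_b$. Second, $Q$ is the only parabola with quadratic coefficient $-\theta$ that is at most $H$ on $I_{a'}\cup I_{c'}$ and meets $H$ in both intervals. Indeed, the difference of two such parabolas is affine and has a zero in each interval. Finally, $u$ is the last point of $I_a$, and $v$ the first point of $I_c$, at which $Q=H$.

The times $\theta$ do not decrease down the tree. By (V1), the interval of a child lies in that of its parent. The intervals of two siblings lie on opposite sides of a point of $I_b$ that is visible at time $\theta$. If several nodes have the same interval, keep only the deepest. We obtain a subcubic chord system with at most $k-2$ chords.

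In the face inside the chord of $(a,c)$, every point where $H$ is finite lies in $I_a\cup I_b\cup I_c$. In the unbounded face, every such point lies in $I_1\cup I_k$. Each $I_j$ meets at most three arcs, so every face meets at most nine. A traversal of the tree lists the chord endpoints in sorted order. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:gadget}]
For $z\in[0,\zeta]^{N+1}$ define a sequence $T(z)$ of length $p_N=n_0/2$. It consists of eight copies of $z_0$, followed by the triples $(\mu_j+2\rho_j,\ \mu_j-\rho_j,\ \mu_j-\rho_j)$ for $j=1,\dots,N$, where
$$\mu_j=\frac{p_jz_j-p_{j-1}z_{j-1}}3,\qquad
\rho_j=\sqrt{1-\frac{\mu_j^2}2+\frac{p_jz_j^2-p_{j-1}z_{j-1}^2}6}.$$
The first $p_j$ entries of $T(z)$ sum to $p_jz_j$. If triple $j$ is cut into its first entry and the remaining pair, its shifted cost is
$$6-3\mu_j^2-6\rho_j^2=p_{j-1}z_{j-1}^2-p_jz_j^2.$$

Our signal $P$ is the reversal of $T(\xi)$ followed by $T(y)$. Call a segmentation \emph{regular} if, for some $j$ and $i$, one segment consists of the $p_j$ entries to the left of the center and the $p_i$ entries to its right, and all other triples are cut as above. The costs of these triples telescope. So the shifted cost of this segmentation is
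\begin{align*}
&3-p_N(\xi_N^2+y_N^2)+p_j\xi_j^2+p_iy_i^2-\frac{(p_j\xi_j+p_iy_i)^2}{p_i+p_j}\\
&\qquad=3-p_N(\xi_N^2+y_N^2)+\frac{p_ip_j}{p_i+p_j}(y_i-\xi_j)^2.
\end{align*}
The lemma follows, with $B(y)=\sum_mP_m^2+3-p_N(\xi_N^2+y_N^2)$, once we show that some regular segmentation is optimal.

Consider first the signal $P^0$ obtained by using $T(0)$ on both sides. It consists of $N$ copies of $(-1,-1,2)$, sixteen zeros, and $N$ copies of $(2,-1,-1)$. Give each possible cut a weight $\omega$. The weight is $0$ at distance $p_j$ from the center, $1$ inside a triple, and $3/2$ between two zeros. We call cuts of the last kind \emph{inner}.

Give a cut the potential $\omega$ if it is left of the center, and $3-\omega$ otherwise. The \emph{slack} of a segment with sum $\Sigma$ and length $\lambda$ is $3-\Sigma^2/\lambda$ minus the increase in potential along it. The shifted cost of a segmentation is then $3$ plus its total slack. There are four cases.
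\begin{itemize}
\item Neither end is inner, and both are on the same side. If $\lambda\ge3$, then $|\Sigma|\le2$ and the slack is at least $3-4/3-1=2/3$. The segments $(2)$ and $(-1,-1)$ have slack $0$. The segments $(-1)$, $(-1,2)$ and $(2,-1)$ have slack at least $1$.
\item Neither end is inner, and they are on opposite sides. Let $s\in\{0,1,2\}$ be the sum of their weights. Then $|\Sigma|\le2s$ and $\lambda\ge16$. So the slack $s-\Sigma^2/\lambda$ is $0$ if $s=0$, and at least $1/2$ otherwise.
\item Exactly one end is inner, and the other has weight $\omega\in\{0,1\}$. Then $|\Sigma|\le2\omega$, and $\lambda\ge2$ if $\omega=1$. The slack is $3/2+\omega-\Sigma^2/\lambda\ge1/2$.
\item Both ends are inner. The slack is $3$.
\end{itemize}
So for $P^0$ the regular segmentations have shifted cost $3$, and all others have shifted cost at least $7/2$.

Finally, $|\mu_j|\le p_N\zeta$ and $|\rho_j-1|\le|\rho_j^2-1|\le p_N\zeta$. So each entry of $P$ is within $\eta=3p_N\zeta=1/(40n_0)$ of the corresponding entry of $P^0$. This gives the claim about the first and last entries. Since $|P^0_m|\le2$, passing from $P^0$ to $P$ changes each term $\Sigma^2/\lambda$ by at most $\lambda(4\eta+\eta^2)\le5\lambda\eta$. The shifted cost of any segmentation thus changes by at most $5n_0\eta=1/8$. Hence every optimal segmentation of $P$ is regular. \qed
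\end{proof}

\end{document}
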